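\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Minimal cones of prescribed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1967 Hsiang asked whether irreducible algebraic minimal cones in a given $\R^n$ can have arbitrarily high degree. We answer this question in every dimension, for cones which are not cylinders. Apart from finitely many pairs, for every $n\ge4$ and every $d\ge5$ there is such a cone of degree exactly $d$ in $\R^n$. In odd dimensions we obtain continuous families of non-congruent cones, with about $\sqrt d$ parameters. As a byproduct, closed immersed algebraic minimal hypersurfaces of $\mathbb S^4$ have unbounded degree. In the opposite direction, if the zero set of a harmonic form is area-minimizing, then its degree satisfies $d(d+n-2)\le\pi^2(n-1)^2/4$, and this bound has the right order of growth.
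\end{abstract}

\maketitle

\section{Introduction}

The failure of Bernstein's theorem in high dimensions is caused by a cone with a quadratic equation \cite{Simons}, \cite{BGG}. A systematic study of minimal cones with polynomial equations was begun by W.-Y.~Hsiang \cite{Hsiang}. He classified the quadrics and posed several problems. The first asks for the cubics, and it has led to an extensive theory; see \cite{Tk}, \cite{FT}, \cite{Cui}. The second asks whether, for a given $n\ge4$, there are minimal cones in $\R^n$ defined by irreducible forms of arbitrarily high degree.

A cylinder over a minimal cone is a minimal cone of the same degree. To be a question about $\R^n$, the second problem must therefore be posed for \emph{essential} cones, that is, cones which are not cylinders. We first recall what is known.

\begin{example}\label{ex1}
Lawson's cones $\re(z^aw^b)=0$, with $a,b$ coprime, settle the case $n=4$ \cite{Lawson}. The generalized helicoids of Choe and Hoppe \cite{CH} and the products of Hoppe and Tkachev \cite{HT} extend this construction to real parts of certain holomorphic polynomials. These examples live in even dimensions.
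\end{example}

\begin{example}\label{ex2}
Tkachev \cite{Tk} gave a partial answer by showing that the determinant defines a minimal cone of degree $m$ in $\R^{m^2}$. Cui \cite{Cui} proved that the real parts of complex determinants, complex Pfaffians and octonionic products define area-minimizing cones. The octonionic family has degree $d$ in $\R^{8d}$, for every $d\ge2$. In all these families the dimension grows with the degree.
\end{example}

\begin{example}\label{ex3}
Cartan's cubic cone in $\R^5$ is swept out by the normal planes of the Veronese surface. By the Gauss parametrization of Dajczer and Gromoll \cite{DG1}, \cite{DG2}, the normal spaces of other minimal surfaces in spheres also sweep out minimal hypersurfaces; see \cite{Ram} for $\mathbb S^4$. Minimal two-spheres, in turn, are described by isotropic rational curves \cite{Calabi}, \cite{Barbosa}. We have not found the degrees of the resulting cones in the literature.
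\end{example}

In this paper we solve Hsiang's second problem in a sharp form, in which both the dimension and the degree are prescribed.

\begin{theorem}\label{main}
There is an essential irreducible minimal cone of degree $d$ in $\R^n$ in each of the following cases:
\begin{itemize}
\item[(i)] $n\ge4$ is even and $d\ge3$;
\item[(ii)] $n\ge9$ is odd and $d\ge5$;
\item[(iii)] $n\ge5$ is odd and $d\ge d_0(n)$, where one can take $d_0(5)=d_0(7)=5\cdot10^6$.
\end{itemize}
In particular, such a cone exists for all but finitely many pairs $(n,d)$ with $n\ge4$ and $d\ge5$. In case \textup{(iii)}, for fixed $n$, the congruence classes of such cones contain a family of real dimension $\sqrt d-O(d^{1/4})$.
\end{theorem}

Case (i) is essentially contained in Example~\ref{ex1}, and we include it for completeness. The new cases are the odd-dimensional ones. In Section~\ref{sec:prod} we prove (i) and (ii) by explicit formulas. These do not reach $\R^5$ and $\R^7$. In Section~\ref{sec:join} we view the cones of Example~\ref{ex3} as joins of an isotropic scroll with its complex conjugate, and compute their degree. The degree drops when the two scrolls meet. In Section~\ref{sec:odd} we prescribe these intersections by Hermite interpolation, and so reach every large degree.

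The cones in (i) and (ii) are given by harmonic forms. In Section~\ref{sec:min} we show that Hsiang's question has the opposite answer for harmonic forms whose cones are area-minimizing: their degree is bounded by a linear function of $n$.

\section{Preliminaries}\label{sec:pre}

For complex-valued polynomials on $\R^n$ put $\Gamma(f,g)=\sum_i f_{x_i}g_{x_i}$ and
$$
L(f)=\Gamma(f,f)\,\Delta f-\tfrac12\Gamma\bigl(f,\Gamma(f,f)\bigr).
$$
Let $f$ be a real irreducible form with a regular real zero. Its zero set is a minimal cone if and only if $f$ divides $L(f)$ \cite{Hsiang}. Following \cite{Tk}, we then call $f$ an \emph{eigenfunction}.

\begin{definition}
A form $f$, and its cone, are \emph{essential} if $\partial_vf\not\equiv0$ for every nonzero $v\in\R^n$.
\end{definition}

We shall also work in $\C^n$ with a nondegenerate symmetric bilinear form $z\cdot z'$. A \emph{real structure} is an antilinear involution $\sigma$ such that $\sigma z\cdot\sigma z'=\overline{z\cdot z'}$ and $z\cdot\sigma z>0$ for $z\ne0$. Its fixed space is a Euclidean $\R^n$. Note that
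\begin{equation}\label{iso}
W\cap\sigma W=0\qquad\text{for every isotropic subspace } W.
\end{equation}
We write $\mathcal Q\subset\PP^{n-1}$ for the quadric $z\cdot z=0$, and $\hat Y$ for the affine cone over a projective variety $Y$.

\begin{lemma}\label{lem:real}
Let $n=2k+1$, and let $Y\subset\mathcal Q$ be an algebraic set of dimension at most $k-1$. There is a real structure $\sigma$ with $Y\cap\sigma Y=\emptyset$.
\end{lemma}

\begin{proof}
Fix a real structure $\sigma_0$ and put $\sigma=g^{-1}\sigma_0g$, $g\in SO(n,\C)$. If $y=\sigma y'$ with $y,y'\in Y$, then $y\cdot y'\ne0$ and $(gy',gy)$ lies on the graph of $\sigma_0$. By Witt's theorem, for a non-orthogonal pair the map $g\mapsto(gy',gy)$ is a submersion into $\mathcal Q\times\mathcal Q$. The graph has real codimension $4k-2$, while $(y,y')$ depends on at most $4k-4$ real parameters. Hence almost every $g$ will do.
\end{proof}

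For a holomorphic curve $\xi(\tau)$ in a vector space, let
$$
O_j(\tau)=\operatorname{span}(\xi,\xi',\dots,\xi^{(j-1)})
$$
be its osculating spaces, extended by continuity to the points where these vectors are dependent.

\begin{lemma}\label{lem:wr}
Suppose that $\xi$ lies in no hyperplane. If $W$ is a subspace of codimension at least $j$, then $O_j(\tau)\cap W=0$ for generic $\tau$.
\end{lemma}

\begin{proof}
Choose $j$ independent linear forms vanishing on $W$. Their values on $\xi$ are linearly independent functions, so their Wronskian is not identically zero.
\end{proof}

\section{Minimal cones via harmonic morphisms}\label{sec:prod}

For a complex-valued form $F$ put $S_F=\Gamma(F,\bar F)$. Call $F$ \emph{admissible} if
\begin{equation}\label{adm}
\Delta F=0,\qquad \Gamma(F,F)=0,\qquad \Gamma(F,S_F)=\mu_FF
\end{equation}
for a real polynomial $\mu_F$. The first two conditions say that $F$ is a harmonic morphism. The next lemma is a version of the product construction of \cite{HT} in which the factors need not be holomorphic.

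\begin{lemma}\label{lem:prod}
If $F$ is admissible, then $\re F$ divides $L(\re F)$. A product of admissible forms in disjoint groups of variables is admissible.
\end{lemma}

\begin{proof}
The form $f=\re F$ is harmonic and $\Gamma(f,f)=\frac12S_F$. Hence $L(f)=-\frac14\mu_Ff$.

For a product $FG$ the first two conditions in \eqref{adm} are clear, and $S_{FG}=|G|^2S_F+|F|^2S_G$. Since $\Gamma(F,|F|^2)=S_FF$, and similarly for $G$, the third condition holds with
\[
\mu_{FG}=|G|^2\mu_F+|F|^2\mu_G+2S_FS_G.\qedhere
\]
\end{proof}

We use three factors. The first two are $w^a$ on $\C$ and $q_m=z_1^2+\dots+z_m^2$ on $\C^m$. The third is defined on $\R^3\times\C^2=\R^7$ by
\begin{equation}\label{Phi}
\Phi(x,y)=x_1(y_1^2-y_2^2)+ix_2(y_1^2+y_2^2)+2x_3y_1y_2 .
\end{equation}
This harmonic morphism goes back to \cite{ABB}. It is harmonic because it is linear in $x$ and holomorphic in $y$. Moreover $\Gamma(\Phi,\Phi)=0$, because the squares of the coefficients of $x_1,x_2,x_3$ add up to zero. One finds
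$$
S_{w^a}=2a^2|w|^{2a-2},\qquad S_{q_m}=8|z|^2,\qquad S_\Phi=2|y|^4+8|x|^2|y|^2 .
$$
In each case $S_F$ is a polynomial in the squared norms of groups of variables in which $F$ is homogeneous. By Euler's identity, the three factors are admissible.

\begin{theorem}\label{th:prod}
For each $F$ in the following table, $\re F$ is an essential irreducible harmonic eigenfunction of degree $d$ in $\R^n$.
$$
\renewcommand\arraystretch{1.3}
\begin{array}{c|c|c}
F& n& d\\ \hline
w^{d-1}z_1&4&d\ge3\\
w^{d-2}q_m&2m+2,\ m\ge2&d\ge3\\
w^{d-3}\Phi&9&d\ge4\\
\Phi\,q_m&2m+7,\ m\ge2&d=5\\
w^{d-5}\Phi\,q_m&2m+9,\ m\ge1&d\ge6
\end{array}
$$
\end{theorem}

\begin{proof}
The divisibility follows from Lemma~\ref{lem:prod}. To prove irreducibility, treat the complex coordinates and their conjugates as independent variables. The form $\Phi$ is prime, being linear in $x$ with coprime coefficients, and it does not divide $\bar\Phi$.

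In all rows but the fourth, $2\re F=\Theta w^a+\bar\Theta\bar w^a$ with $a\ge1$. Here $\Theta$ and $\bar\Theta\bar w^a$ are coprime, and $\Theta$ has a prime factor of multiplicity one. So this polynomial in $w$ is primitive, and Eisenstein's criterion applies to its reverse. In the fourth row, the same argument applies to
$$
2\re F=\Phi z_1^2+\bigl(\Phi\,(q_m-z_1^2)+\bar\Phi\bar q_m\bigr),
$$
viewed as a polynomial in $z_1$, with the prime $\Phi$. A nonconstant harmonic form changes sign, so the irreducible form $\re F$ has regular real zeros.

Finally, let $\partial_v\re F=0$. Comparing the degrees in the variables of each factor, we may assume that $v$ belongs to the space of one factor $F_1$ of $F=F_1G$. Since $G$ and $\bar G$ are linearly independent, $\partial_vF_1=0$. For each of our factors this forces $v=0$.
\end{proof}

This proves parts (i) and (ii) of Theorem~\ref{main}.

\section{Joins of isotropic scrolls}\label{sec:join}

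From now until the end of Section~\ref{sec:odd}, $n=2k+1$ and $k\ge2$.

\begin{definition}
A rational curve $\xi:\PP^1\to\PP^{2k}$ is \emph{totally isotropic} if it is birational onto its image, lies in no hyperplane, and has isotropic osculating spaces $O_k(\tau)$. We put $T=O_k$ and $E=O_{k-1}$. The \emph{scroll} of $\xi$ is the union $Z\subset\mathcal Q$ of the \emph{rulings} $\PP E(\tau)$.
\end{definition}

Differentiating the isotropy relations gives $\xi^{(i)}\cdot\xi^{(l)}=0$ for $i+l\le2k-1$. Hence
\begin{equation}\label{perp}
O_j^\perp=O_{n-j}.
\end{equation}
The tangent space of $\hat Z$ at a generic point of $E(\tau)$ is $T(\tau)$, so $\dim Z=k-1$.

The family $T(\tau)$ determines the curve, because $O_{j-1}$ consists of the values of those sections of $O_j$ whose derivative remains in $O_j$. In particular, a generic $T(\tau)$ determines $\tau$, and a generic point of $Z$ lies on only one ruling. Consequently $\deg Z$ is the degree of the curve $\tau\mapsto E(\tau)$ in the Pl\"ucker embedding.

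Fix a real structure $\sigma$. We say that $Z$ and $\sigma Z$ \emph{meet cleanly} if they have finitely many common points and the following holds at each of them, $p$: both varieties are unions of smooth branches near $p$, and the projective tangent space of any branch of $Z$ meets that of any branch of $\sigma Z$ only at $p$. Let $a_p$ be the number of branches of $Z$ at $p$.

The minimality assertion in the next theorem is that of \cite{DG2}; we include its short proof.

\begin{theorem}[Degree formula]\label{th:join}
Suppose that $Z$ and $\sigma Z$ meet cleanly. Then the closure $X$ of $\hat Z+\sigma\hat Z$ is the complex zero set of an essential irreducible real eigenfunction $f$, and
\begin{equation}\label{degree}
\deg f=(\deg Z)^2-\sum_{p\in Z\cap\sigma Z}a_p\,a_{\sigma p}.
\end{equation}
The form $f$ determines the pair $\{Z,\sigma Z\}$.
\end{theorem}

\begin{proof}
The variety $\sigma Z$ is the scroll of the curve $\xi_*(\tau_*)=\sigma\xi(\bar\tau_*)$. We mark its osculating spaces by a star. By Lemma~\ref{lem:wr}, for generic $(\tau,\tau_*)$ we have
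\begin{equation}\label{compl}
O_j(\tau)\oplus O^*_{n-j}(\tau_*)=\C^n\qquad\text{for all } j.
\end{equation}

\emph{Minimality.} At a generic point, the differential of the map $(z,z_*)\mapsto z+z_*$ has image $T\oplus T^*$. By \eqref{perp} and \eqref{compl}, this is a nondegenerate hyperplane. Thus $X$ is an irreducible hypersurface. It is invariant under $\sigma$, so it has a real irreducible equation $f$. The pairs $(z,\sigma z)$ are Zariski dense in $\hat Z\times\sigma\hat Z$, so $f$ has regular real zeros.

In product coordinates the induced metric has only mixed terms, since $T$ and $T^*$ are isotropic. The same is then true of its inverse. The second derivatives of $z+z_*$ have no mixed terms. Therefore the mean curvature vanishes, $L(f)=0$ on $X$, and $f$ divides $L(f)$.

\emph{The Gauss image.} Let $\psi(\tau,\tau_*)$ be a local unit normal to $T\oplus T^*$. We have $T^\perp=T\oplus\C\psi$, and likewise for $T^*$. Differentiating the orthogonality relations gives
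$$
\psi_{\tau_*}\in T\cap (E^*)^\perp,\qquad \psi_\tau\in T^*\cap E^\perp .
$$
Both vectors are nonzero, since by \eqref{compl} the normal $\psi$ is orthogonal to neither $O^*_{k+1}$ nor $O_{k+1}$. Also $E\cap(E^*)^\perp=0$, so $T=E\oplus\C\psi_{\tau_*}$. As $T^*\cap T^\perp=0$, it follows that $\psi_\tau\cdot\psi_{\tau_*}\ne0$. Hence the Gauss image is a surface whose null curves are exactly the coordinate lines.

For fixed generic $\tau$, the vectors $\psi(\tau,\tau_*)$ span $T(\tau)^\perp$. Otherwise some $v\notin T(\tau)$ would lie in $T(\tau)+T^*(\tau_*)$ for all $\tau_*$. Then every $T^*(\tau_*)$ would meet the subspace $T(\tau)+\C v$ of codimension $k$, contrary to Lemma~\ref{lem:wr}. The spaces $T(\tau)^\perp=O_{k+1}(\tau)$ together span $\C^n$. So the normals span $\C^n$, and $f$ is essential.

Moreover, the two null curves through $\psi$ span $T^\perp$ and $(T^*)^\perp$. Thus the germ of $X$ at a generic point $x=z+z_*$ determines the pair $\{T(\tau),T^*(\tau_*)\}$. This proves the last assertion of the theorem. Since $Z\ne\sigma Z$, the two families $T$ and $T^*$ are distinct. Hence $x$ determines $\tau$ and $\tau_*$, and then $z$ and $z_*$. In other words, a generic point of $X$ has a unique decomposition.

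\emph{The degree.} Project from a generic line $\Lambda\subset\PP^{2k}$ to $\PP^{2k-2}$. The images of $Z$ and $\sigma Z$ are cycles of complementary dimensions, with intersection number $(\deg Z)^2$. Their intersections come from pairs of points $z\in Z$, $z_*\in\sigma Z$ with the same image.

If $z=z_*=p$, we get $a_pa_{\sigma p}$ pairs of branches. The tangent spaces of each pair span a $\PP^{2k-2}$, which misses $\Lambda$. So each pair contributes $1$.

If $z\ne z_*$, the line through $z$ and $z_*$ meets $\Lambda$ at a point of $\PP X$. The line $\Lambda$ meets $\PP X$ transversally at $\deg f$ generic points. Each of them comes from exactly one pair $(z,z_*)$. This pair contributes $1$, because $T+T^*+\hat\Lambda=\C^n$. This proves \eqref{degree}.
\end{proof}

\begin{corollary}\label{cor:closed}
For every $m\ge2$, the lens space $L(2m,1)$ has a minimal immersion into $\mathbb S^4$ whose image lies on an essential irreducible cone of degree $4m^2$.
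\end{corollary}

\begin{proof}
Equip $\C^5$ with the quadratic form
$$
(m-1)^2z_0z_4-m^2z_1z_3+(2m-1)z_2^2,
$$
and let $\xi=(1,\tau,\tau^m,\tau^{2m-1},\tau^{2m})$. Then $\xi\cdot\xi=\xi'\cdot\xi'=0$, and $\xi$ embeds $\PP^1$ as a curve $Z$ of degree $2m$. These are the null curves behind the minimal spheres with planar ends in \cite{Bryant}, \cite{Kusner}.

By Lemma~\ref{lem:real} we may assume that $Z\cap\sigma Z=\emptyset$. Then \eqref{degree} gives $\deg f=4m^2$. The tangent spaces of the manifold $\hat Z\setminus\{0\}$ are isotropic, so $z\mapsto z+\sigma z$ is an immersion by \eqref{iso}. It maps the set $z\cdot\sigma z=\frac12$ into the unit sphere. This set is a circle bundle over $\PP^1$ with Euler number $-2m$.
\end{proof}

\section{Minimal cones of every large degree}\label{sec:odd}

We need a supply of scrolls depending linearly on a free function. The following model extends the integral-free Weierstrass representation of null curves, which is the case $k=2$.

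Let $\cP$ be the space of polynomials in $s$ of degree at most $2k-2$. It carries the form
$$
B(P,R)=\sum_{i=0}^{2k-2}(-1)^iP^{(i)}(t)R^{(2k-2-i)}(t).
$$
This form does not depend on $t$. It is symmetric, nondegenerate, and invariant under the action of $SL_2$ on binary forms. Let $\cP_j(t)$ consist of the polynomials vanishing to order at least $j$ at $t$. The space $\cP_k(t)$ is isotropic and has dimension $k-1$.

Give $\C^n=\C\oplus\cP\oplus\C$ the quadratic form $(a,P,c)\mapsto B(P,P)-2ac$. The \emph{affine points} of $\mathcal Q$ are
$$
\iota(P)=\bigl(1,P,\tfrac12B(P,P)\bigr),\qquad\text{and}\qquad d\iota_P(R)=\bigl(0,R,B(P,R)\bigr).
$$
Put
$$
T(P,t)=\C\iota(P)+d\iota_P\cP_k(t),\qquad E(P,t)=\C\iota(P)+d\iota_P\cP_{k+1}(t).
$$

Let $u(\tau)$ be a polynomial which is not even, and put $t=\tau^2$. Near any $\tau\ne0$ we regard $u$ as a function of $t$; all its derivatives below are taken with respect to $t$. Let $U_\tau\in\cP$ be its Taylor polynomial of degree $2k-2$ at $t$, and set $\xi(\tau)=\iota(U_\tau)$. Then
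\begin{equation}\label{dxi}
\frac{d\xi}{dt}=\frac{u^{(2k-1)}}{(2k-2)!}\;d\iota_{U_\tau}\bigl((s-t)^{2k-2}\bigr).
\end{equation}
Further differentiation gives $T(\tau)=T(U_\tau,t)$ and $E(\tau)=E(U_\tau,t)$.

The last entry of $d\iota_{U_\tau}((s-t)^{2k-2})$ is $(2k-2)!\,u$, and $u$ is not a polynomial in $t$. So \eqref{dxi} shows that $\xi$ lies in no hyperplane. A generic point of the curve, together with its tangent, determines $t$ and $u=U_\tau(t)$, and therefore $\tau$. Thus $\xi$ is totally isotropic. Its scroll $Z_u$ determines $u$ up to the substitution $\tau\mapsto-\tau$.

For $\tau\ne0,\infty$ we record two facts.
\begin{itemize}
\item[(A)] The point $\iota(P)$ lies on the ruling $\PP E(\tau)$ if and only if $u-P$ vanishes to order at least $k+1$ at $\tau$. In this case $E(\tau)=E(P,t)$ and $T(\tau)=T(P,t)$.
\item[(B)] If the order is exactly $k+1$, the nearby rulings sweep out a smooth branch of $Z_u$ at $\iota(P)$, with tangent space $\PP T(P,t)$.
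\end{itemize}
Indeed, $\iota(U_\tau+R)=\xi+d\iota_{U_\tau}R$ for $R\in\cP_{k+1}(t)$, which gives (A). When $P$ moves with the ruling, $dP/dt$ lies in $\cP_k(t)$, and its $k$-th derivative at $t$ equals $(u-P)^{(k+1)}(t)$. This gives (B).

\begin{lemma}\label{lem:deg}
Let $\varepsilon\in\{0,1\}$. Suppose that $u\equiv\varepsilon\tau^{2k-1}\pmod{\tau^{2k+1}}$ and that $u$ has degree $r>4k-4$. Then
\begin{equation}\label{delta}
\deg Z_u=2r+\varepsilon+2k(k-3).
\end{equation}
There is an algebraic set $Y\subset\mathcal Q$ of dimension at most $k-1$, independent of $u$, which contains the rulings at $\tau=0,\infty$ and all non-affine points of $Z_u$.
\end{lemma}

\begin{proof}
Let $V$ be the Taylor polynomial of $u$ of degree $k$ at $t$. A basis of $E(\tau)$ is
$$
\iota(V),\qquad d\iota_V\bigl((s-t)^j\bigr),\quad k+1\le j\le2k-2 .
$$
The last entry of $\iota(V)$ is $\pm\bigl(u^{(k-2)}u^{(k)}-\frac12(u^{(k-1)})^2\bigr)$. The last entries of the other vectors are constant multiples of $u^{(k-3)},\dots,u$.

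Let $\omega$ be the exterior product of this basis. One component of $\omega$ is the Pl\"ucker vector of $\cP_{k+1}(t)$, so $\omega$ is finite and nonzero for $\tau\ne0,\infty$. The curve $\cP_{k+1}(t)$ has degree $(k+1)(k-2)$ in $t$. Hence $\deg Z_u$ equals $2(k+1)(k-2)$ plus the orders of the poles of $\omega$ at $0$ and $\infty$, computed in local coordinates.

At $\tau=0$ we have $u^{(i)}=O(\tau)$ for $i<k$. Also $u^{(k)}=\varepsilon c\tau^{-1}+O(\tau)$ with $c\ne0$, and $u^{(k-2)}u^{(k)}=O(\tau^2)$. So the pole has order $\varepsilon$. The limit $E(0)$ is $(\C,\cP_{k+1}(0),0)$ if $\varepsilon=0$, and $(0,\cP_k(0),0)$ if $\varepsilon=1$.

At infinity we use the $SL_2$-invariance and replace $t$ by $-1/t$. This replaces $u$ by $t^{2k-2}u(-1/t)$, which behaves like $t^{-\rho}$ with $\rho=\frac r2-2k+2>0$. The last entry of $\iota(V)$ then has exact order $t^{-2\rho-2k+2}$: its leading coefficient is proportional to $2\nu(\nu+1)-\nu^2\ne0$, where $\nu=\rho+k-2$. All other terms of $\omega$ have order at most $t^{-2\rho-2k+3}$ or $t^{-\rho-k}$, and these are smaller. So the pole has order $2(2\rho+2k-2)=2r-4k+4$ in the local parameter, and $E(\infty)=(0,\cP_{k+1}(\infty),\C)$. Adding up gives \eqref{delta}.

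For $Y$ we take the union of the spaces $\PP(0,\cP_{k+1}(t),\C)$, $t\in\PP^1$, and of the two possible rulings at $\tau=0$.
\end{proof}

\begin{theorem}\label{th:odd}
Let $a,b\ge0$ be integers, $N=2a+b+1$, $\varepsilon\in\{0,1\}$, and
\begin{equation}\label{room}
r\ge2k+(k+1)(N+2).
\end{equation}
Put $\delta=2r+\varepsilon+2k(k-3)$. Then there are essential irreducible minimal cones in $\R^{2k+1}$ of degree
$$
\delta^2-2(a^2+b).
$$
Their congruence classes contain a family of real dimension at least $2\bigl(r-2k-(k+1)N\bigr)-\dim O(n)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:real}, fix $\sigma$ with $Y\cap\sigma Y=\emptyset$. We shall make $Z_u$ pass through two pairs of conjugate points, with prescribed numbers of branches.

\emph{Base points.} The affine points of the spaces $\PP E(P,t)$, $t\in\C$, correspond to the translate by $P$ of a fixed subset of $\cP$ of dimension at most $k-1$. Since $\dim\cP=2k-1$, for generic $P$ they miss $\sigma Y$. The non-affine points of these spaces lie in $Y$, so they miss $\sigma Y$ as well. We can therefore choose pairwise non-orthogonal points $p_i=[\iota(P_i)]$, $1\le i\le4$, such that $p_2=\sigma p_1$, $p_4=\sigma p_3$, and
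\begin{equation}\label{N1}
\PP E(P_i,t)\cap\sigma Y=\emptyset\qquad\text{for all } i \text{ and } t.
\end{equation}

\emph{Nodes.} Choose successively $N$ distinct nonzero numbers $\tau_\nu$, called nodes. Attach $a$ of them to $p_1$, $a$ to $p_2$, $b$ to $p_3$ and one to $p_4$. For a node attached to $p_i$, write $p(\nu)=p_i$, $T_\nu=T(P_i,\tau_\nu^2)$ and $E_\nu=E(P_i,\tau_\nu^2)$.

The map $d\iota_{P_i}$ identifies $\cP$ with $p_i^\perp/p_i$. The part of an isotropic subspace which lies in $p_i^\perp$ has an isotropic image there, of dimension at most $k-1$. The spaces $\cP_k(t)$ are osculating spaces of the curve $(s-t)^{2k-2}$. Hence, by Lemma~\ref{lem:wr}, we can choose $\tau_\nu$ so that $T_\nu\cap\sigma T_\mu\subset p(\nu)$ for all earlier nodes $\mu$.

The base points are pairwise non-orthogonal, so an isotropic space contains at most one of them. Together with \eqref{iso}, this gives for all $\mu,\nu$
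\begin{equation}\label{N2}
\PP T_\nu\cap\sigma\PP T_\mu=
\begin{cases}\{p(\nu)\}&\text{if } p(\nu)=\sigma p(\mu),\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
Let $F$ be the union of $Y$, the spaces $\PP E_\nu$ and the base points. Then $\dim F\le k-1$. By \eqref{N1} and \eqref{N2}, the set $F\cap\sigma F$ consists of the base points.

\emph{Interpolation.} Let $\cU$ be the affine space of polynomials $u$ of degree at most $r$ such that $u\equiv\varepsilon\tau^{2k-1}\pmod{\tau^{2k+1}}$ and $u-P_i$ vanishes to order at least $k+1$ at each node attached to $p_i$. By Hermite interpolation,
$$
\dim_\C\cU=r-2k-(k+1)N .
$$
By \eqref{room}, the $k$-jets of $u\in\cU$ at any two further nonzero points can be prescribed arbitrarily. A generic $u\in\cU$ has degree $r$, is not even, and has contact of order exactly $k+1$ at every node.

Call a ruling \emph{free} if its parameter is not $0$, $\infty$ or a node. Every point of $Z_u\setminus F$ is an affine point of a free ruling. By (A), passing through a given affine point at a given free parameter imposes $2k+2$ independent real conditions on $u$. Thus the following two events occur only for $u$ in a semialgebraic subset of $\cU$ of positive codimension.
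\begin{itemize}
\item[(1)] An affine point of a free ruling lies in $\sigma F$. The point and the parameter give at most $2(k-1)+2=2k$ real variables, against $2k+2$ conditions.
\item[(2)] For some $z$, both $z$ and $\sigma z$ are affine points of free rulings. By \eqref{iso} the two parameters are different. There are $2(2k-1)+4=4k+2$ real variables, against $4k+4$ conditions.
\end{itemize}

For generic $u$, therefore, $Z_u\cap\sigma Z_u$ lies in $F\cap\sigma F$, and so consists of base points. No free ruling passes through a base point, by (1), and no base point lies in $Y$. So the only rulings through $p_i$ are those of the nodes attached to it. By (B) and \eqref{N2}, the two scrolls meet cleanly. The numbers of branches at $p_1,p_2,p_3,p_4$ are $a,a,b,1$. Now Theorem~\ref{th:join} and Lemma~\ref{lem:deg} give a cone of degree $\delta^2-2a^2-2b$.

The cone determines $\{Z_u,\sigma Z_u\}$, so the semialgebraic map which sends $u$ to its cone is finite-to-one. Its image has real dimension $2\dim_\C\cU$. Each congruence class has dimension at most $\dim O(n)$. The theorem follows.
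\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\textup{(iii)}]
Given $d$, let $\delta$ be the least integer with $\delta\ge\sqrt d$ and $\delta\equiv d\pmod2$. Then $j=(\delta^2-d)/2$ is an integer, and $0\le j<2\delta$. Write $j=a^2+b$ with $a=\lfloor\sqrt j\rfloor$. Then $0\le b\le2a$, and hence $N\le4\sqrt{2\delta}+1$.

Define $r$ and $\varepsilon$ by $\delta=2r+\varepsilon+2k(k-3)$. Then \eqref{room} holds for all large $d$. For $k=2,3$ it follows from
$$
\tfrac12(\delta-1)\ge18+16\sqrt{2\delta},
$$
which is true when $d\ge5\cdot10^6$. Theorem~\ref{th:odd} gives cones of degree $\delta^2-2j=d$, in a family of dimension $\sqrt d-O(d^{1/4})$.
\end{proof}

\section{The degree of an area-minimizing cone}\label{sec:min}

We say that the cone of $f$ is \emph{area-minimizing} if the set $\{f<0\}$ locally minimizes perimeter. The proof below combines the Heintze--Karcher comparison \cite{HK} with P\'olya's test function \cite{Polya}.

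\begin{theorem}\label{th:min}
Let $f$ be a nonzero harmonic form of degree $d\ge1$ in $\R^n$, $n\ge3$, whose cone is area-minimizing. Then
$$
d(d+n-2)\le\frac{\pi^2}{4}(n-1)^2 .
$$
\end{theorem}

\begin{proof}
Let $\Sigma=\{f=0\}$ and $\Omega=\{f<0\}$ in the unit sphere, with volumes $|\Sigma|$ and $|\Omega|$. The part of the cone inside the unit ball has area $|\Sigma|/(n-1)$. Removing the ball from $\{f<0\}$ replaces this part by $\Omega$. Hence
\begin{equation}\label{per}
|\Sigma|\le(n-1)|\Omega| .
\end{equation}

Let $\rho$ be the spherical distance to $\Sigma$. If $y\in\Sigma$ is nearest to a point of $\Omega$, then the lowest Taylor term of $f$ at $y$ is a harmonic form of constant sign on a half-space. Its spherical eigenvalue is therefore at most $n-1$, the first Dirichlet eigenvalue of a hemisphere. So this term is linear, and $y$ is a regular point.

Thus $\Omega$ is covered by minimizing normal geodesics from the regular part of $\Sigma$. Along them, the Jacobian of the normal exponential map is $\prod_i(\cos\rho-\kappa_i\sin\rho)$, and its factors are nonnegative. Since $\sum\kappa_i=0$, the Jacobian is at most $\cos^{n-2}\rho\le1$. So the volume $A(s)$ of $\Omega\cap\{\rho<s\}$ is a Lipschitz function, with $A'\le|\Sigma|$.

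The function $\varphi=\sin\bigl(\pi A(\rho)/(2|\Omega|)\bigr)$ vanishes on $\partial\Omega$. By the coarea formula,
$$
\int_\Omega\varphi^2=\frac{|\Omega|}2,\qquad
\int_\Omega|\nabla\varphi|^2\le\Bigl(\frac{\pi|\Sigma|}{2|\Omega|}\Bigr)^2\frac{|\Omega|}2 .
$$
On the other hand, $-f$ is a positive eigenfunction on $\Omega$ with eigenvalue $d(d+n-2)$. This number is therefore at most the Rayleigh quotient of $\varphi$. Together with \eqref{per}, this proves the theorem.
\end{proof}

The octonionic products of Example~\ref{ex2} are harmonic and area-minimizing, with $d=n/8$. Hence linear growth in $n$ cannot be improved.

\section{Concluding remarks}

Theorem~\ref{main} does not decide every pair $(n,d)$. It leaves open the quartics in odd dimensions other than $9$, and the degrees below $d_0$ in $\R^5$ and $\R^7$. The value of $d_0$ is certainly far from optimal: by Corollary~\ref{cor:closed}, the degrees $16,36,64,\dots$ already occur in $\R^5$. We do not treat cubics in odd dimensions, where gaps are expected \cite[Conjecture~1]{Tk}.

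Nothing is claimed here about embedded links. Cui \cite{Cui}, following a question of Perdomo, conjectures that an algebraic minimal hypersurface of a sphere on which the gradient of the defining form never vanishes is isoparametric. This would bound its degree by $6$. Corollary~\ref{cor:closed} shows that in $\mathbb S^4$, as in $\mathbb S^3$, no such bound holds for immersed hypersurfaces.

Finally, harmonicity is used in Theorem~\ref{th:min} to read off the degree from the real cone. We do not know how to remove this assumption, but we expect the conclusion to persist.

\begin{conjecture}
The degree of an irreducible algebraic area-minimizing cone in $\R^n$ is bounded in terms of $n$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{ABB} R.~Ababou, P.~Baird, J.~Brossard, \emph{Polyn\^omes semi-conformes et morphismes harmoniques}, Math. Z. 231 (1999), 589--604.

\bibitem{Barbosa} J.~L.~M.~Barbosa, \emph{On minimal immersions of $S^2$ into $S^{2m}$}, Trans. Amer. Math. Soc. 210 (1975), 75--106.

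\bibitem{BGG} E.~Bombieri, E.~De Giorgi, E.~Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

\bibitem{Bryant} R.~L.~Bryant, \emph{Surfaces in conformal geometry}, Proc. Sympos. Pure Math. 48 (1988), 227--240.

\bibitem{Calabi} E.~Calabi, \emph{Minimal immersions of surfaces in Euclidean spheres}, J. Differential Geom. 1 (1967), 111--125.

\bibitem{CH} J.~Choe, J.~Hoppe, \emph{Higher dimensional minimal submanifolds generalizing the catenoid and helicoid}, Tohoku Math. J. 65 (2013), 43--55.

\bibitem{Cui} H.~Cui, \emph{Laplacian algebras and subcalibrations for minimal hypercones}, arXiv:2609.17217.

\bibitem{DG1} M.~Dajczer, D.~Gromoll, \emph{Gauss parametrizations and rigidity aspects of submanifolds}, J. Differential Geom. 22 (1985), 1--12.

\bibitem{DG2} M.~Dajczer, D.~Gromoll, \emph{Real Kaehler submanifolds and uniqueness of the Gauss map}, J. Differential Geom. 22 (1985), 13--28.

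\bibitem{FT} D.~J.~F.~Fox, V.~G.~Tkachev, \emph{Algebraic constructions of cubic minimal cones}, arXiv:2410.14267.

\bibitem{HK} E.~Heintze, H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 451--470.

\bibitem{HT} J.~Hoppe, V.~G.~Tkachev, \emph{New construction techniques for minimal surfaces}, Complex Var. Elliptic Equ. 64 (2019).

\bibitem{Hsiang} W.-Y.~Hsiang, \emph{Remarks on closed minimal submanifolds in the standard Riemannian $m$-sphere}, J. Differential Geom. 1 (1967), 257--267.

\bibitem{Kusner} R.~Kusner, \emph{Conformal geometry and complete minimal surfaces}, Bull. Amer. Math. Soc. 17 (1987), 291--295.

\bibitem{Lawson} H.~B.~Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970), 335--374.

\bibitem{Polya} G.~P\'olya, \emph{Two more inequalities between physical and geometrical quantities}, J. Indian Math. Soc. 24 (1960), 413--419.

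\bibitem{Ram} J.~Ramanathan, \emph{Minimal hypersurfaces in $S^4$ with vanishing Gauss--Kronecker curvature}, Math. Z. 205 (1990), 645--658.

\bibitem{Simons} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

\bibitem{Tk} V.~G.~Tkachev, \emph{Minimal cubic cones via Clifford algebras}, arXiv:1003.0215.

\end{thebibliography}

\end{document}
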